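\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Asymptotics of entropy numbers of weighted Sobolev embeddings
with weights that are strongly singular on an $h$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\mes}{\mathrm{mes}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\renewcommand{\thetrma}{\Alph{trma}}
\begin{document}
\maketitle

\section{Introduction}

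This paper deals with embeddings of weighted Sobolev spaces into weighted
Lebesgue spaces, the weights being functions of the distance to an $h$-set on
the boundary. The orders of their entropy numbers were found by Vasil'eva
\cite[Theorem 1]{v1}. For uniform domains and finite $p$ we pass from order
estimates to asymptotically exact ones, in all cases of that theorem where the
order is governed by the $h$-set.

\begin{Def}
For a subset $F$ of a normed space $Y$ and a real $k\ge0$, let $\E_k(F)$ be the
infimum of those $\ve$ for which $F$ is covered by at most $2^k$ balls of radius
$\ve$ with centres in $Y$. The entropy numbers of an operator $T:X\to Y$ are
$e_n(T)=\E_{n-1}(TB_X)$.
\end{Def}

Order estimates for the entropy of Sobolev classes are due to Birman and
Solomyak \cite{bs}. Weights with a point singularity were treated by Triebel
\cite{tr} and Mieth \cite{mi}, and summation operators on trees by Lifshits
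\cite{li}. Some limiting cases omitted in \cite{v1} were settled in
\cite{v2,v3}. These results determine $e_n$ up to constant factors.

For $p=q=2$ the leading constant can be computed from eigenvalue asymptotics;
see Donoho \cite{do}, Luschgy and Pag\`es \cite{lp}, Allard and B\"olcskei
\cite{ab1}. For operators that degenerate strongly on a smooth boundary, such
asymptotics were obtained by Vulis and Solomyak \cite{vs}. Ellipsoids in $l_q$
are studied in \cite{ab2}. For the embeddings considered here with
$(p,q)\ne(2,2)$, we know of no earlier asymptotic formula.

The rest of this section contains the definitions and the main results. Known
facts are collected in \S2. In \S3 we show how to cut a function into pieces with
almost no increase of its norm. Theorems \ref{t1}, \ref{t2} and \ref{t3} are
proved in \S\S4--6, and \S7 is devoted to smooth boundaries and examples.

\begin{Def}
A bounded domain $\Omega\subset\R^d$ is called uniform if, for some $a\ge1$, any
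$x,y\in\Omega$ can be joined in $\Omega$ by a curve of length at most $a|x-y|$
such that, for each point $z$ of the curve, the shorter of the two arcs into which
$z$ divides it has length at most $a\,\dist(z,\partial\Omega)$.
\end{Def}

Uniform domains are John domains. Lipschitz domains and the interior of the Koch
snowflake are uniform.

\begin{Def}
Let $h$ be positive and nondecreasing on $(0,1]$. A compact set $\Gamma$ is an
$h$-set if it is the support of a finite measure $\mu$ such that
$\mu(B_t(x))\asymp h(t)$ for $x\in\Gamma$, $0<t\le1$.
\end{Def}

From now on $\Omega$ is a uniform domain of diameter less than $1/2$, and
$\Gamma\subset\partial\Omega$ is an $h$-set. We write $\log=\log_2$, and $D(x)$
denotes the Euclidean distance from $x$ to $\Gamma$. Let $g=\varphi_g(D)$,
$v=\varphi_v(D)$, where
\begin{gather*}
h(t)=t^\theta|\log t|^\gamma\tau(|\log t|)\ \text{ near zero},\qquad 0<\theta<d,\\
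\varphi_g(t)=t^{-\beta_g}|\log t|^{-\alpha_g}\rho_g(|\log t|),\qquad
\varphi_v(t)=t^{-\beta_v}|\log t|^{-\alpha_v}\rho_v(|\log t|).
\end{gather*}
The functions $\tau,\rho_g,\rho_v$ are positive and absolutely continuous, and
their logarithmic derivatives are $o(1/y)$ as $y\to\infty$. As in \cite{v1}, we
assume that either $\beta_v<\frac{d-\theta}q$, and then we put $\iota=0$, or
$\beta_v=\frac{d-\theta}q$ and $\alpha_v>\frac{1-\gamma}q$, and then we put
$\iota=1$. Let
\begin{gather*}
1<p<\infty,\quad 1\le q<\infty,\quad r\in\N,\quad
\xi=\tfrac1p-\tfrac1q,\quad \delta=r-d\xi>0,\\
\beta=\beta_g+\beta_v,\quad\alpha=\alpha_g+\alpha_v,\quad\rho=\rho_g\rho_v,\\
U(t)=t^{r-d/p}\varphi_g(t),\qquad V(t)=t^d\varphi_v^q(t)|\log t|^\iota,\\
w(t)=U(t)V(t)^{1/q}=t^{\delta-\beta}|\log t|^{-\alpha+\iota/q}\rho(|\log t|).
\end{gather*}
The values of $h,U,V,w$ at $t=2^{-i}$ are denoted by $h_i,U_i,V_i,w_i$. For
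$p\ge q$ we define $s\le\infty$ by $1/s=-\xi$.

Fix any norm $|\cdot|$ on symmetric $r$-linear forms. We write
$$
[f]_E=\bigl\|\,|\nabla^rf|/g\bigr\|_{L_p(E\cap\Omega)},\qquad [f]=[f]_\Omega,\qquad
\|f\|=\|f\|_{L_{q,v}}=\|fv\|_{L_q(\Omega)}.
$$
Let $W=\{f:[f]\le1\}$ and $\hat W=\{f-Pf:f\in W\}$, where $P$ is a continuous
projection of $L_{q,v}$ onto the polynomials of degree less than $r$. We study
the entropy numbers $e_n=\E_{n-1}(\hat W)$ of the embedding of
${\rm span}\,\hat W$ into $L_{q,v}$ in three cases.
\begin{itemize}
\item[(I)] $(-\xi)_+<\frac{\delta-\beta}\theta<\frac\delta d$. Put
$\omega_n=n^{-\xi}w(t_n)$, where $h(t_n)=1/n$.
\item[(II)] $p\ge q$, $\delta-\beta=\frac\theta s$,
$\alpha_0:=\alpha-\iota-\frac{1-\gamma}s>0$. Put $\omega_n=\varpi(\log n)$, where
$\varpi(y)=y^{-\alpha_0}\rho(y)\tau^{-1/s}(y)$.
\item[(III)] $p<q$, $\beta=\delta$, $\alpha_0:=\alpha-\frac\iota q>0$. Put
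$\omega_n=\max_{\log n\le j\le n}w_j(j/n)^\xi$.
\end{itemize}

\begin{trma}\label{A} {\rm \cite[Theorem 1]{v1}.}
For every John domain, $e_n\asymp\omega_n$ in cases {\rm(I)} and {\rm(II)}, and in
case {\rm(III)} if $\alpha_0\ne\xi$.
\end{trma}

In the only other case of that theorem, $\frac{\delta-\beta}\theta>\frac\delta d$,
the order is $n^{-r/d}$ as in the absence of weights.

In case (I) the answer depends on the statistics of magnified pictures of the
weights. Let $\mu_g=\one_\Omega g^{-p}dx$ and $\mu_v=\one_\Omega v^qdx$. Let
$\mathbb G$ be the group of orthogonal maps preserving $|\cdot|$, with Haar
probability measure $dO$. The {\it configuration} of
$(x,O)\in\R^d\times\mathbb G$ at scale $t$ is the triple $(D(x)/t,\nu_g,\nu_v)$,
where
$$
\nu_g(E)=t^{-d}\varphi_g^p(t)\,\mu_g(x+tOE),\qquad \nu_v(E)=\mu_v(x+tOE)/V(t).
$$
The measures $\nu_g,\nu_v$ are taken in the vague topology. Let $\Pi_t$ be the
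image of $h(t)t^{-d}dx\,dO$ in the space of configurations. Convergence of the
measures $\Pi_t$ is tested on bounded continuous functions that vanish for large
values of the first coordinate. By (\ref{vol}) and (\ref{mes}) below, the
configurations with $D(x)\le Rt$ lie in one compact set and have bounded
$\Pi_t$-measure. Hence each sequence $t\to0$ has a subsequence along which
$\Pi_t$ converges, and the next theorem describes all limit points of
$e_n/\omega_n$.

\begin{Trm}\label{t1}
Let {\rm(I)} hold. If $\Pi_{t_n}\to\Pi$ along some sequence $n\to\infty$, then
along this sequence $e_n/\omega_n\to\mathfrak C(\Pi)\in(0,\infty)$. For fixed
$d,r,p,q$ and $|\cdot|$, the number $\mathfrak C(\Pi)$ depends only on $\Pi$.
\end{Trm}

In cases (II) and (III) the entropy numbers are expressed through local embedding
constants. Put
$$
\lambda(E)=\sup\{\|f\|:\ [f]\le1,\ f=0\text{ on }\Omega\setminus E\},\qquad
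\sigma_N=\sup\min_k\lambda(K_k),
$$
where the last supremum is taken over all families of $\lceil N\rceil$ disjoint
congruent open axis-parallel cubes $K_k$ meeting $\Gamma$.

\begin{Trm}\label{t2}
Let {\rm(II)} hold. If $p>q$, then $e_n\sim\lambda(\{D\le n^{-1/\theta}\})$. If
$p=q$, then for each $\ve\in(0,1)$
$$(1-o(1))\,\sigma_{n^{1+\ve}}\le e_n\le(1+o(1))\,\sigma_{n^{1-\ve}}.$$
\end{Trm}

For $p<q$ put $\ell(N)=\frac1n\log\frac Nn$ and
$$
\K_n(x)=\sup\ \min\Bigl\{\Bigl(\sum_{k\notin\mathcal I}(b_k\sigma_{N_k})^q\Bigr)^{1/q}:\
\sum_{k\in\mathcal I}\ell(N_k)\le x\Bigr\}.
$$
The supremum is over finite families of pairs $(b_k,N_k)$ with $b_k\ge0$,
$\sum b_k^p\le1$ and integers $N_k\ge n$. The minimum is over sets of indices
$\mathcal I$. Let
$$
c_{p,q}=\Bigl(\frac pq\Bigr)^{1/q}\Bigl(1-\frac pq\Bigr)^{\xi},\qquad
\Theta_n=c_{p,q}\max_{n\le N\le2^n}\sigma_N\ell(N)^\xi .
$$

\begin{Trm}\label{t3}
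Let {\rm(III)} hold. Then for each $\ve\in(0,1)$
\begin{equation}\label{kn}
(1-o(1))\,\K_n(1+\ve)\le e_n\le(1+o(1))\,\K_n(1-\ve).
\end{equation}
If $\alpha_0>\xi$, then $e_n\sim\Theta_n$. If
$\sigma_N\sim A(\log N)^{-\alpha_0}\rho(\log N)$, then
\begin{equation}\label{expl}
e_n\sim A\cdot\begin{cases}
c_{p,q}\,\xi^\xi(\alpha_0-\xi)^{\alpha_0-\xi}\alpha_0^{-\alpha_0}\,
n^{-\xi}(\log n)^{\xi-\alpha_0}\rho(\log n),&\alpha_0>\xi,\\
n^{-\xi}\max\{\rho(n),\ c_{p,q}\max_{\log n\le y\le n}\rho(y)\},&\alpha_0=\xi,\\
n^{-\alpha_0}\rho(n),&\alpha_0<\xi.
\end{cases}
\end{equation}
\end{Trm}

For a smooth boundary we obtain an asymptotic equality in every case.

\begin{Trm}\label{t4}
Let $d\ge2$, let $\Gamma=\partial\Omega$ be a $C^\infty$ boundary of area
$|\Gamma|$, $\theta=d-1$, $\gamma=0$, and let $|\cdot|$ be the Hilbert--Schmidt norm.
\begin{enumerate}
\item In case {\rm(I)},
$e_n\sim\mathfrak C\,n^{-\xi}w\bigl((|\Gamma|/n)^{1/\theta}\bigr)$ with
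$\mathfrak C$ independent of $\Omega$. For $\iota=0$ this also holds for
Lipschitz domains.
\item In case {\rm(II)},
$e_n\sim A|\Gamma|^{1/s}(\theta^{-1}\log n)^{-\alpha_0}\rho(\log n)$, where
$$
A=\frac{(\ln2/(\alpha s-1))^{1/s}}{\kappa(\kappa+1)\cdots(\kappa+r-1)}\ \text{ if }\iota=0,
\qquad A=\frac{(\ln2)^{1+1/s}}{(r-1)!}\,\mathsf H\ \text{ if }\iota=1 .
$$
Here $\kappa=\frac1q-\beta_v$, the first numerator is $1$ for $p=q$, and
$\mathsf H$ is the norm of the operator
$u\mapsto y^{-\alpha_v}\int_1^yz^{-\alpha_g}u(z)\,dz$ from $L_p(1,\infty)$ to
$L_q(1,\infty)$.
\item In case {\rm(III)}, formula {\rm(\ref{expl})} holds with
$A=\theta^{\alpha_0}S$, where $S$ is the best constant in the inequality
$$
\|\psi\|_{L_q(\nu_0)}\le S\bigl\|y_d^{\beta_g}|\nabla^r\psi|\bigr\|_{L_p(\R^d_+)},\qquad
\psi\in C_0^\infty(\R^d).
$$
Here $\nu_0=y_d^{-\beta_vq}dy$ on $\R^d_+$ if $\iota=0$, and $\nu_0$ is
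$\frac{\ln2}{\alpha_vq-1}$ times the area on $\partial\R^d_+$ if $\iota=1$.
\end{enumerate}
\end{Trm}

\begin{Exa}
Let $\Omega\subset\R^3$ be smooth, $r=1$, $p=2$, $q=4$, $g=1$,
$v^4=D^{-1}|\log D|^{-2}$. Then $\alpha_0=\xi=1/4$. The best constant in the trace
inequality is $\pi^{-1/4}$ {\rm\cite{es}}, and therefore
$e_n\sim\bigl(\frac{2\ln2}{\pi n}\bigr)^{1/4}$.
\end{Exa}

In \S7 we also obtain a log-periodic law for the Koch snowflake, and disprove two
natural strengthenings of Theorem \ref{t1}. The ratio $e_n/\omega_n$ need not
converge for a general $h$-set, and the theorem is false for general John domains.
We do not know whether Theorems \ref{t2} and \ref{t3} hold for all John domains.
The cases $p=\infty$ and $\frac{\delta-\beta}\theta\ge\frac\delta d$ are not
treated here.

The constants $c,C$ and those in $\lesssim$, $\asymp$ depend only on the data
above. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with all
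auxiliary parameters fixed, and are uniform in $f$.

\section{Preliminaries}

Coverings can be added and united:
$$
\E_{k+l}(F+F')\le\E_k(F)+\E_l(F'),\qquad
\E_{k+l}\Bigl(\bigcup_{\nu\le2^l}F_\nu\Bigr)\le\max_\nu\E_k(F_\nu).
$$
Accordingly, we say that information about $f$ {\it costs $l$ bits} if it takes
at most $2^l$ values. Suppose that $0\in F_\nu$ and
$\E_k(F_\nu)\le L_\nu(k+1)^{-a}$ for all $k$, where $a>0$. Dividing $k$ in
proportion to $L_\nu^{1/(1+a)}$, we get
\begin{equation}\label{sum}
\E_k\Bigl(\sum F_\nu\Bigr)\le k^{-a}\Bigl(\sum L_\nu^{1/(1+a)}\Bigr)^{1+a}.
\end{equation}

We need the following consequence of Sch\"utt's estimates.

\begin{trma}\label{B} {\rm\cite{sc}.}
The unit ball $B_p^N$ of $l_p^N$, as a subset of $l_q^N$, satisfies
$\E_N(B_p^N)\asymp N^{-\xi}$ and $\E_k(B_p^N)\le C_bN^b(k+1)^{-b-\xi}$ for all
$k\ge0$, $b>(-\xi)_+$.
\end{trma}

We also need the rate-distortion theorem. Its use for exact constants of metric
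entropy goes back to \cite{do}. Let $\mathcal A$ (classes) and $\mathcal X$
(letters) be finite sets, and let $\mathsf y:\mathcal A\times\mathcal X\to l_q^N$.
Consider finitely many positions $K$ with given classes $a_K$. A {\it word}
$(\psi_K)$ assigns a letter to each position, and $\mathsf y$ maps it to the vector
$(\mathsf y(a_K,\psi_K))_K$ with the $l_q$-norm. Its {\it composition} $\pi_n$
is defined by $n\pi_n(a,\psi)=\#\{K:a_K=a,\ \psi_K=\psi\}$.

\begin{trma}\label{C} {\rm(see \cite[Chapters 7 and 9]{ck}).}
Let $\mathcal T(\pi_n)$ be the set of all words of composition $\pi_n$. If
$\pi_n\to\pi$ and $k_n/n\to x>0$, then
$n^{-1}\E_{k_n}(\mathsf y(\mathcal T(\pi_n)))^q\to\Delta_\pi(x)$, where
$\Delta_\pi$ is convex and depends only on $\pi$ and $\mathsf y$.
\end{trma}

Let us indicate how this form follows from the usual one. Put
$\pi_a=\sum_\psi\pi(a,\psi)$, and let $X_a$ have the law $\pi(a,\cdot)/\pi_a$. Then
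$\Delta_\pi(x)$ is the infimum of
$\sum_a\pi_a\mathbb E\|\mathsf y(a,X_a)-Y_a\|_q^q$ under the condition
$\sum_a\pi_aI(X_a;Y_a)\le x$, where $I$ is the mutual information. Up to an
arbitrarily small error, $Y_a$ and the components of the centres may be confined
to a finite set. The upper bound is the type covering lemma, applied in each
class. For the lower bound take $X$ uniform on $\mathcal T(\pi_n)$ and let $Y$ be
the nearest centre. Then $k_n\ge I(X;Y)\ge\sum_KI(X_K;Y_K)-O(\log n)$, and one
averages the channels within each class.

Finally, the span of $N$ disjointly supported functions in $L_{q,v}$ is isometric
to $l_q^N$ and is the range of a projection of norm one. So the numbers $\E_k$ of
its subsets can be computed in $l_q^N$. Standard properties of slowly varying
functions (uniform convergence, Potter's bounds, Karamata's theorem) are used
freely.

\section{Decompositions of functions on a uniform domain}

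Put $D_0(x)=\dist(x,\partial\Omega)$. For $t,u\in(0,1]$ and $y\in\R^d$,
\begin{equation}\label{vol}
\mes\{x\in B_t(y):D(x)\le u\}\lesssim u^dh(t)/h(u).
\end{equation}
For $u\le t$ this follows by packing balls centred on $\Gamma$, and for $u>t$ from
$\theta<d$.

{\bf Cubes.} For $j\ge1$ let $\D_j$ consist of the closed dyadic cubes $Q$ of side
$2^{-j}$ (of {\it level} $j$) for which the concentric cube $2Q$ meets $\Omega$.
Let $\phi_Q\ge0$, $\supp\phi_Q\subset2Q$, be a smooth partition of unity of level
$j$, obtained by translating and dilating one function. By uniformity there are
balls $B_Q$ of radius $c2^{-j}$ with $2B_Q\subset\Omega\cap3Q$. Let $P_Q$ be the
$L_2(B_Q)$-orthogonal projection onto polynomials of degree less than $r$, and put
$$
S_Q=\{x\in\Omega\cap12Q:D_0\ge c2^{-j-1}\},\qquad
R_Q=\{x\in\Omega\cap C_0Q:D_0\ge2^{-j}/C_0\}.
$$
If $C_0$ is large, each point of $S_Q$ is linked to $B_Q$ inside $R_Q$ by
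boundedly many well overlapping balls of radius $\asymp2^{-j}$. The Poincar\'e
inequality on these balls gives, also for $p=\infty$,
\begin{equation}\label{poi}
\|\nabla^k(f-P_Qf)\|_{L_p(S_Q)}\lesssim2^{-j(r-k)}\|\nabla^rf\|_{L_p(R_Q)},\qquad0\le k\le r.
\end{equation}
Call $Q'\in\D_j\cup\D_{j-1}$ a neighbour of $Q$ if $2Q'$ meets $2Q$. Then
$\frac32B_{Q'}\subset S_Q$, and hence
\begin{equation}\label{pol}
\|\nabla^k(P_{Q'}-P_Q)f\|_{L_\infty(2Q)}\lesssim2^{-j(r-k-d/p)}\|\nabla^rf\|_{L_p(R_Q)}.
\end{equation}

Let $i=i(Q)$ be the largest integer in $[1,j]$ with $\dist(2Q,\Gamma)\le2^{-i}$,
and let $m=m(Q)=j-i$. We call $(i,m)$ the {\it type} of $Q$. We have
$D\asymp2^{-i}$ on $R_Q$, and also on $2Q$ if $m\ge1$. Therefore the sets $R_Q$
with a fixed $m$ have bounded overlap. By (\ref{vol}) there are at most
$C2^{md}/h_i$ cubes of type $(i,m)$.

In all three cases $\frac{\delta-\beta}\theta<\frac\delta d$. Together with
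$\beta_v\le\frac{d-\theta}q$ this gives
$\beta_g>(d-\theta)(\frac rd-\frac1p)$, so that $\beta_gp+d-\theta>0$. Summing
(\ref{vol}) over dyadic $u$, we obtain
\begin{equation}\label{mes}
\mu_g(2Q)\lesssim2^{-jd}\varphi_g^{-p}(2^{-i}),\qquad\mu_v(2Q)\lesssim2^{-md}V_i .
\end{equation}

{\bf Atoms.} Let $T_jf=\sum_{Q\in\D_j}\phi_QP_Qf$. Then $T_jf\to f$ locally in
$L_1$, and by telescoping
$$
f=T_1f+\sum_{j\ge2}\sum_{Q\in\D_j}f_Q,\qquad
f_Q=\phi_Q\sum_{Q'\in\D_{j-1}}\phi_{Q'}(P_Q-P_{Q'})f .
$$
The {\it atom} $f_Q$ lies in a space of bounded dimension and depends only on
$f|_{R_Q}$. Put $a_Q=a_Q(f)=2^{m(r-d/p)}U_i^{-1}\|f_Q\|_{L_\infty(\Omega)}$. By
(\ref{pol}) and (\ref{mes}),
\begin{equation}\label{at}
a_Q\lesssim[f]_{R_Q},\qquad\sum_{m(Q)=m}a_Q^p\lesssim[f]^p,\qquad
\|f_Q\|\lesssim2^{-m\delta}w_ia_Q .
\end{equation}

\begin{Rem}\label{rem}
A fixed bounded finite-dimensional set $F$ has $\E_{\sqrt n}(F)=o(\omega_n)$.
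Hence in upper estimates it suffices to cover $\{f-T_1f:f\in W\}$, and in lower
estimates we may use any subsets of $W$ that are uniformly bounded in $L_{q,v}$.
The index changes by $o(n)$.
\end{Rem}

\begin{Lem}\label{l1}
Let $\mathcal Q$ consist of at most $N$ cubes of type $(i,m)$, and let
$b>(-\xi)_+$. Then
\begin{equation}\label{bl}
\E_k\Bigl\{\sum_{Q\in\mathcal Q}f_Q:\ \sum_{Q\in\mathcal Q}a_Q^p\le1\Bigr\}
\le C_b2^{-m\delta}w_iN^b(k+1)^{-b-\xi}.
\end{equation}
In cases {\rm(II)} and {\rm(III)}, let $\ve>0$, and let $\mathcal Q$ consist of
cubes with $i=O(\log n)$, with $O(2^{md}n^{1-\ve})$ cubes of each type $(i,m)$. Then
\begin{equation}\label{coarse}
\E_{n/\log n}\Bigl\{\sum_{Q\in\mathcal Q}f_Q:\ f\in W\Bigr\}=o(\omega_n).
\end{equation}
\end{Lem}
\begin{proof}
The cubes $2Q$ of one level have bounded overlap, so (\ref{bl}) follows from
(\ref{at}) and Theorem \ref{B}. In cases (II) and (III) we have
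$w_ih_i^{-(-\xi)_+}\lesssim1$. Apply (\ref{bl}) with $b<\delta/d$ and
$N=O(2^{md}\min\{n^{1-\ve},1/h_i\})$, and then (\ref{sum}). This bounds the left
side of (\ref{coarse}) by $n^{-\xi_+-\ve(b-(-\xi)_+)+o(1)}$, whereas
$\omega_n\ge n^{-\xi_+-o(1)}$.
\end{proof}

{\bf Definition of the operators $E_j$.} As in the density theorem of Jones
\cite{jo}, we replace $f$ by polynomials near the boundary only. Let
$\tilde P_Qf=f$ if $3Q\subset\Omega$, and $\tilde P_Qf=P_Qf$ otherwise. Put
\begin{gather*}
E_jf=\sum_{Q\in\D_j}\phi_Q\tilde P_Qf,\qquad
\Omega_j=\{x\in\Omega:D_0\le3\sqrt d\,2^{-j}\},\\
\Sigma_j=\{x\in\Omega:C_1^{-1}\le2^jD_0\le C_1\},
\end{gather*}
where $C_1$ is large. Also let $E_\infty f=f$ and
$\Omega_\infty=\Sigma_\infty=\varnothing$. Clearly $E_jf=f$ outside $\Omega_j$,
and on $\Omega$
\begin{equation}\label{dif}
E_lf-E_{l-1}f=\sum_{Q\in\D_l,\ Q'\in\D_{l-1}}\phi_Q\phi_{Q'}(\tilde P_Q-\tilde P_{Q'})f .
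\end{equation}
The right side makes sense on all of $\R^d$. We use it to extend $E_kf-E_jf$ for
$k<\infty$.

\begin{Lem}\label{l2}
We have $[E_jf]_{\Omega_j}\lesssim[f]_{\Sigma_j}$. Let $j<k\le\infty$,
$\Lambda\ge1$, $0\le\chi\le1$, and $|\nabla^\nu\chi|\lesssim(2^j/\Lambda)^\nu$ for
$1\le\nu\le r$. Then
$$
\Bigl\|\frac{\nabla^r(\chi(E_kf-E_jf))-\chi\one_{\Omega_j\setminus\Omega_k}\nabla^rf}g\Bigr\|_{L_p(\Omega)}
\lesssim[f]_{\Sigma_j}+[f]_{\Sigma_k}+\Lambda^{-1}\sup_{j<l\le k}[f]_{\Sigma_l}.
$$
\end{Lem}
\begin{proof}
If $Q'$ is a neighbour of $Q\in\D_l$ and $0\le\nu\le r$, then
$$
\|g^{-1}\nabla^\nu(\tilde P_{Q'}-P_Q)f\|_{L_p(2Q\cap2Q'\cap\Omega)}\lesssim2^{-l(r-\nu)}[f]_{R_Q}.
$$
When $3Q'\subset\Omega$ this is (\ref{poi}), since $2Q'\subset S_Q$. Otherwise it
follows from (\ref{pol}) and (\ref{mes}). If $Q$ is within $C2^{-l}$ of
$\partial\Omega$, then $R_Q\subset\Sigma_l$. On each $Q\in\D_j$ meeting $\Omega_j$
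write $E_jf-P_Qf=\sum_{Q'}\phi_{Q'}(\tilde P_{Q'}-P_Q)f$. Summing over $Q$ gives
the first assertion. In (\ref{dif}) only cubes within $C2^{-l}$ of
$\partial\Omega$ contribute, so
$$\|g^{-1}\nabla^\nu(E_lf-E_{l-1}f)\|_{L_p(\Omega)}\lesssim2^{-l(r-\nu)}[f]_{\Sigma_l}.$$
For $\nu<r$ we sum this over $l$, which bounds all terms of the Leibniz formula
containing a derivative of $\chi$. It remains to use the first assertion in the
identity
$$\nabla^r(E_kf-E_jf)=\one_{\Omega_j\setminus\Omega_k}\nabla^rf+
\one_{\Omega_k}\nabla^rE_kf-\one_{\Omega_j}\nabla^rE_jf.\qedhere$$
\end{proof}

The layers $\Sigma_j$ have bounded overlap. So among any $M$ consecutive levels
there is one with $[f]_{\Sigma_j}\lesssim M^{-1/p}[f]$. We call it {\it good} for $f$.

{\bf Grids.} Let $\Lambda$ be a large integer and let $K$ be an open cube of side
$\Lambda^2u$. Denote by $K'$ the set of its points at distance at least
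$\Lambda u$ from $\partial K$. Let $\chi_K$ be a smooth function with
$0\le\chi_K\le1$ and $|\nabla^\nu\chi_K|\lesssim(\Lambda u)^{-\nu}$, equal to 1 on
$K'$, and vanishing outside $K$ and within $\Lambda u/2$ of $\partial K$. The
{\it grids of level $j$} are the translates of the standard tiling by cubes of side
$\Lambda^22^{-j}$ by the vectors $l\Lambda2^{-j}(1,\dots,1)$, $1\le l\le\Lambda$.
A given point lies outside $\bigcup K'$ for at most $3d$ of these $\Lambda$ grids.

\section{Asymptotics of entropy numbers in the non-limiting case}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Take two sets of data, possibly identical, with the same $d,r,p,q,|\cdot|$, and
mark the second by an asterisk. Suppose that $\Pi_{t_n}\to\Pi$ along one sequence
and $\Pi^*_{t^*_n}\to\Pi$ along another. By Theorem \ref{A} it suffices to prove
that, along these sequences,
\begin{equation}\label{goal}
\limsup e_n/\omega_n\le\liminf e^*_n/\omega^*_n .
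\end{equation}
Fix a small $\eta>0$ and write $t=t_n$, $J=\lceil\log(1/t)\rceil$.

{\bf Step 1. Negligible sets.} Apply (\ref{bl}) to all cubes of type $(i,m)$. For
$i\le J$ fix $b$ between $\frac{\delta-\beta}\theta$ and $\frac\delta d$, and for
$i>J$ fix $b$ between $(-\xi)_+$ and $\frac{\delta-\beta}\theta$. In both cases the
bound is at most $C2^{-c(m+|i-J|)}w(t)n^b(k+1)^{-b-\xi}$.

Call $Q$ a {\it main} cube if $|i-J|\le L$ and $m\le L$. There are at most $C_Ln$
main cubes. By (\ref{sum}), for $[f]\le3$ the sums of the non-main atoms form a
set with $\E_{\eta n/4}\le C_\eta2^{-cL}\omega_n$. Sums of main atoms with
$\sum a_Q^p\le\ve^p$ form a set with $\E_{\eta n/4}\le C_\eta\ve\omega_n$. Sums
over a given family of at most $\ve n$ main cubes form a set with
$\E_{\eta n/4}\le C_{\eta,L}\ve^c\omega_n$, and for small $\ve$ such a family costs
at most $\eta n/4$ bits. Thus we can fix $L$ and $\ve$ so that for large $n$
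\begin{equation}\label{negl}
\E_{\eta n}\{f-T_1f:f\in\mathcal N\}\le\eta\omega_n .
\end{equation}
Here $\mathcal N$ is the set of $f$ with $[f]\le3$ such that
$\sum a_Q^p\le\ve^p$, the sum being taken over all main cubes except at most
$\ve n$ of them.

{\bf Step 2. Approximation by words.} We choose successively a large $M$, a small
$\ve_1$, a large $\Lambda$ and a large $Z$. Let $K_0$ be the cube of side
$\Lambda^22^{L+2M}$ centred at the origin. Fix $R>2\,{\rm diam}\,K_0$ such that the
configurations with first coordinate $R$ form a $\Pi$-null set. A {\it cell} is a
cube $K=x_K+tO_KK_0$ with $O_K\in\mathbb G$ and $D(x_K)\le Rt$. Consider any family
of disjoint cells such that
\begin{equation}\label{pack}
C_0Q\subset\textstyle\bigcup K'\ \text{ for all but at most $\ve n/2$ main cubes }Q .
\end{equation}
By (\ref{vol}) it has $O(n)$ members. For a word $\boldsymbol\psi=(\psi_K)$ with
letters in $C^r_0(K_0)$ put
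$$
\Phi_{\boldsymbol\psi}(x)=n^{-1/p}U(t)\sum_K\psi_K\bigl(O_K^{-1}(x-x_K)/t\bigr).
$$
We claim that there is a finite set $\mathcal X\subset C_0^r(K_0)$, independent of
$n$ and of the family, such that each $f\in W$ admits a word over $\mathcal X$ with
\begin{equation}\label{word}
[\Phi_{\boldsymbol\psi}]\le1+\eta,\qquad f-\Phi_{\boldsymbol\psi}\in\mathcal N .
\end{equation}

Let $\tilde f$ be the convolution of $f$ with a standard mollifier of radius
$\ve_1t$. Only its values on the set $\{D_0\ge2^{-2L-3M}t\}$ will be used. There
$g$ is almost constant on balls of radius $\ve_1t$, so by Jensen's inequality the
seminorm of $\tilde f$ on this set is at most $1+\eta/4$. Choose levels
$j\in[J-L-2M,J-L-M]$ and $k\in[J+2L+M,J+2L+2M]$ that are good for $\tilde f$, and
let $F=E_k\tilde f-E_j\tilde f$. By Lemma \ref{l2},
$[\sum\chi_KF]\le1+\eta/2$.

For a main cube we have $R_Q\subset\Omega_j\setminus\Omega_k$, so on $R_Q$
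$$f-F=(f-\tilde f)+E_j\tilde f .$$
By (\ref{at}) and Lemma \ref{l2}, the sum of $a_Q(E_j\tilde f)^p$ over the main
cubes is $\lesssim L/M$. The atom $(f-\tilde f)_Q$ does not change if we subtract
$P_Qf$ from $f$. Hence (\ref{poi}) for the first derivatives gives
$a_Q(f-\tilde f)\le C_L\ve_1[f]_{R_Q}$. So the sum of $a_Q(f-F)^p$ over the main
cubes is at most $(\ve/2)^p$.

At most $CZ^{-p}n$ cells satisfy $[f]_{2K}>Zn^{-1/p}$. For large $Z$ they contain
at most $\ve n/2$ main cubes, and for these cells we take $\psi_K=0$. For the other
cells, (\ref{dif}) and (\ref{poi}), (\ref{pol}) with $p=\infty$ show that the
functions
$$y\mapsto n^{1/p}U(t)^{-1}(\chi_KF)(x_K+tO_Ky)$$
are bounded in $C^{r+1}$ uniformly in $n$, $K$ and $f$. They are supported in a
fixed compact part of $K_0$. Replacing them by the nearest points of a sufficiently
fine finite $C^r$-net, we get (\ref{word}).

{\bf Step 3. A finite model.} Take continuous functions
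$\zeta_1,\dots,\zeta_N\ge0$ with small compact supports in $K_0$, such that
$\sum\zeta_l\le1$, with equality on the supports of all letters. Take points
$y_l\in\supp\zeta_l$. For a configuration $z$ and a letter $\psi$ put
$$
\mathsf e(z,\psi)=\int|\nabla^r\psi|^pd\nu_g,\qquad
\mathsf y(z,\psi)=\bigl(m_l^{1/q}\psi(y_l)\bigr)_{l\le N},\qquad m_l=\int\zeta_l\,d\nu_v .
$$
These functions are continuous in $z$. The maps
$$u\mapsto\Bigl(m_l^{1/q-1}\int u\zeta_l\,d\nu_v\Bigr)_l,\qquad
(c_l)\mapsto\sum c_lm_l^{-1/q}\zeta_l,$$
in which terms with $m_l=0$ are read as zero, are contractions between
$L_q(K_0,\nu_v)$ and $l_q^N$. Up to errors that tend to zero with the size of the
supports, they send $\psi$ to $\mathsf y(z,\psi)$ and back.

Split the compact set of relevant configurations of both sets of data into
finitely many classes $a$ with $\Pi$-null boundaries, on each of which
$\mathsf e$ and $\mathsf y$ are almost constant. Preimages of the cubes of a
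generic fine tiling will do. Fix representative values $\mathsf e(a,\psi)$,
$\mathsf y(a,\psi)$, and let $a_K$ be the class of the configuration of
$(x_K,O_K)$. With sufficiently fine choices, a change of variables gives
\begin{equation}\label{model}
\begin{gathered}
\Bigl|[\Phi_{\boldsymbol\psi}]^p-\frac1n\sum_K\mathsf e(a_K,\psi_K)\Bigr|\le\eta,\\
\bigl|\omega_n^{-1}\E_k\{\Phi_{\boldsymbol\psi}:\boldsymbol\psi\in\mathcal T\}-
n^{-1/q}\E_k(\mathsf y(\mathcal T))\bigr|\le\eta
\end{gathered}
\end{equation}
for all words $\boldsymbol\psi$, all sets of words $\mathcal T$, all $k$, and both
sets of data.

{\bf Step 4. Choice of the cells.} We find a family satisfying (\ref{pack}) and
\begin{equation}\label{count}
n^{-1}\#\{K:a_K=a\}\to\Pi(a)/\mes K_0\quad\text{for each class }a .
\end{equation}
Tile $\R^d$ by large cubes of side $\sqrt t$. By averaging over translations, we
may assume that the $2Rt$-neighbourhood of their faces contains only a fraction
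$o(1)$ of the volume of $\{D\le Rt\}$ and of the main cubes. For each large cube,
independently, take a tiling by translates of $tOK_0$, with $O\in\mathbb G$ and the
shift uniformly distributed. Keep the tiles whose centres lie in this large cube,
farther than $Rt$ from its faces, and satisfy $D\le Rt$.

The expected number of cells of class $a$ is $n\Pi_t(a)/\mes K_0+o(n)$. By
(\ref{vol}), one large cube contributes $O(h(\sqrt t)/h(t))=o(n)$ cells, so the
variance is $o(n^2)$. A main cube away from the faces violates the inclusion in
(\ref{pack}) with probability $\lesssim1/\Lambda$. The inequalities of Chebyshev
and Markov now give the required family. For the second set of data the same
construction gives (\ref{count}), which is all we need.

{\bf Step 5. Comparison.} The composition of the word in (\ref{word}) costs
$O(\log n)$ bits, and $T_1\Phi_{\boldsymbol\psi}=0$ for large $n$. Among the
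compositions that occur, take one with the largest
$\E_{(1-2\eta)n}(\mathsf y(\mathcal T(\pi_n)))$. Pass to a subsequence realizing the
upper limit in (\ref{goal}) along which $\pi_n\to\pi$. By Remark \ref{rem},
(\ref{negl}), (\ref{word}), (\ref{model}) and Theorem \ref{C},
$$
\limsup e_n/\omega_n\le\Delta_\pi(1-2\eta)^{1/q}+2\eta,\qquad
\sum\pi(a,\psi)\mathsf e(a,\psi)\le1+C\eta .
$$
By (\ref{count}), the second set of data also admits compositions tending to
$\pi$. All their words satisfy $[\Phi_{\boldsymbol\psi}]\le1+C\eta$. Hence, if
$k_n/n\to x>0$,
$$
\Delta_\pi(x)^{1/q}\le(1+C\eta)\liminf\E_{k_n}(\hat W^*)/\omega^*_n+\eta .
$$
For $x=1/2$, Theorem \ref{A} shows that $\Delta_\pi(1/2)\lesssim1$ uniformly in
$\eta$. By convexity, $\Delta_\pi(1-2\eta)\le\Delta_\pi(1)+4\eta\Delta_\pi(1/2)$.
Taking $k_n=n-1$ and letting $\eta\to0$, we obtain (\ref{goal}).
\end{proof}

\section{Asymptotics of entropy numbers in the limiting case for $p\ge q$}

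\begin{proof}[\bf Proof of Theorem \ref{t2}]
{\bf Step 1. Sums of atoms.} Put $\bar s=s$ if $\iota=0$ and
$\bar s=\frac p{p-1}$ if $\iota=1$. Then
$w_ih_i^{-1/s}\asymp\varpi(i)i^{-1/\bar s}$. Let $G_i$ be the union of the sets
$R_Q$ with $i(Q)=i$; the sets $G_i$ have bounded overlap. By (\ref{at}) and
H\"older's inequality, the sum of the atoms of type $(i,m)$ has norm
\begin{equation}\label{one}
\lesssim2^{-m\delta}w_i(2^{md}/h_i)^{1/s}[f]_{G_i}\asymp2^{-mr}\varpi(i)i^{-1/\bar s}[f]_{G_i}.
\end{equation}
If $\iota=1$, we add these bounds by the triangle inequality. If $\iota=0$, we note
that this sum of atoms is supported in $\{D\le C2^{-i}\}$, and that by (\ref{vol})
its norm over $\{D\le2^{-l}\}$, $l\ge i$, satisfies (\ref{one}) with an extra factor
$2^{-c(l-i)}$. So by Young's inequality for sequences the bounds for different $i$
add in $l_q$. In both cases H\"older's inequality gives, for $\mathcal J\subset\N$,
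\begin{equation}\label{tail}
\Bigl\|\sum_{i(Q)\in\mathcal J,\ m(Q)\ge m_0}f_Q\Bigr\|\lesssim
2^{-m_0r}\bigl\|(\varpi(i)i^{-1/\bar s})_{i\in\mathcal J}\bigr\|_{l_{\bar s}}\,
[f]_{\bigcup_{i\in\mathcal J}G_i}.
\end{equation}

In this section $M=\lceil\sqrt{\log n}\,\rceil$ and $\Lambda=2^M$, so that
$2^{-Mr}=o(\omega_n)$. Let $j\asymp\log n$ and $[f]\lesssim1$. We record three
consequences of (\ref{tail}).
\begin{itemize}
\item[(a)] If $f$ vanishes outside $\Omega_j$, then its nonzero atoms have level at
least $j-C$. Those with $i\le j-M+C$ therefore add up to $o(\omega_n)$. In
particular, $\lambda(\Omega_j)\lesssim\varpi(j)$.
\item[(b)] If $f$ also vanishes on $\{D\le\Lambda2^{-j-1}\}$, it has no other
atoms, and $\|f\|=o(\omega_n)$.
\item[(c)] If the level $j$ is good for $f$, then by Lemma \ref{l2} the atoms of
$E_jf$ with $i>j+C$ add up to $o(\omega_n)$, and $[f-E_jf]\le[f]+o(1)$.
\end{itemize}

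{\bf Step 2. A lower bound.} Let $N/n\to\infty$, and let $\psi_1,\dots,\psi_N$ have
disjoint supports, $[\psi_l]\le1$, $\|\psi_l\|=\sigma$, where
$N^{1/s}\sigma=O(\omega_n)$. Then
\begin{equation}\label{sign}
e_n\ge N^{1/s}\sigma-o(\omega_n).
\end{equation}
To see this, consider the functions $N^{-1/p}\sum x_l\psi_l\in W$, $x_l=\pm1$. In
covering $\{-1,1\}^N$ we may take the centres $y$ in $[-1,1]^N$, and then
$N^{-1/q}\|x-y\|_q\ge1-N^{-1}\sum x_ly_l$. By Hoeffding's inequality, a ball of
radius $(1-\eta)N^{1/q}$ contains at most the fraction $e^{-\eta^2N/2}$ of the sign
vectors. This proves (\ref{sign}).

If $N$ disjoint cubes of side $t$ meet $\Gamma$, then $h(t)\lesssim1/N$ by
(\ref{vol}). So (a) gives $\sigma_N\lesssim\varpi(\log N)$, and (\ref{sign}) yields
the lower estimate of the theorem for $p=q$.

{\bf Step 3. The case $p>q$.} Let $\ve>0$ be small,
$J_\pm=\lceil(1\pm\ve)\theta^{-1}\log n\rceil$ and
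$\lambda_\pm=\lambda(\Omega_{J_\pm})$. For $f\in W$ take a good level
$j\in[J_-,J_-+M]$ and write $f=E_jf+(f-E_jf)$. By (c) and (\ref{coarse}),
\begin{equation}\label{up2}
e_n\le\lambda_-+o(\omega_n).
\end{equation}
If $f\in W$ vanishes outside $\Omega_{J_-}$, use the same splitting with a good
level $j\in[J_+,J_++M]$. Estimate the atoms of $E_jf$ by (a) for $i\le J_--M$, by
(c) for $i>j+C$, and by (\ref{tail}) in between. This gives
\begin{equation}\label{cont}
\lambda_-\le\lambda_++(C\ve^{1/\bar s}+o(1))\,\omega_n ,
\end{equation}
where $\bar s<\infty$. In particular, $\lambda_+\asymp\omega_n$ by Theorem \ref{A}.

Now let $f\in W$ vanish outside $\Omega_{J_+}$, with $\|f\|=(1-o(1))\lambda_+$. For
$j=J_+-C$ we have $E_jf=0$ and $[f]_{\Sigma_j}=0$. Choose a grid of level $j$ such
that the $L_{q,v}$-norm of $f$ outside $\bigcup K'$ is $o(\omega_n)$. By Lemma
\ref{l2}, $\sum[\chi_Kf]^p\le1+o(1)$. By (b), the cubes that miss $\Gamma$
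contribute $o(\omega_n)$. The other cubes lie in $\{D\le n^{-1/\theta}\}$, so
\begin{equation}\label{mid}
\lambda_+-o(\omega_n)\le\lambda(\{D\le n^{-1/\theta}\})\le\lambda_- .
\end{equation}

Put $y_K=\|\chi_Kf\|/[\chi_Kf]$ for the nonzero pieces. H\"older's inequality gives
$\sum y_K^s\ge(1-o(1))\lambda_+^s$. The nonzero atoms of $\chi_Kf$ correspond to
cubes $Q\subset2K$. By (\ref{vol}), their number for each type is at most the
fraction $Ch(\Lambda^22^{-j})$ of the number used in (\ref{one}). Hence
$y_K^s\le n^{-1-\ve+o(1)}$. We can therefore form $N=\lceil n^{1+\ve/2}\rceil$
disjoint groups of cubes, with $\sum y_K^s\ge(1-o(1))\lambda_+^s/N$ in each group.
In each group a suitable linear combination $\psi$ of the pieces has $[\psi]=1$
and $\|\psi\|^s=\sum y_K^s$. So (\ref{sign}) gives $e_n\ge\lambda_+-o(\omega_n)$.
Combine this with (\ref{up2})--(\ref{mid}) and let $\ve\to0$.

{\bf Step 4. The upper estimate for $p=q$.} Let $N=\lceil n^{1-\ve}\rceil$ and
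$j_l=l\lfloor\frac\ve{4d}\log n\rfloor$. Given $\eta>0$, by (a) there is $l_0$,
independent of $n$, such that $\lambda(\Omega_{j_{l_0}})\le\eta\omega_n$. Starting
from $u_0=f\in W$, we define $u_l$ and $v_l$ for $1\le l\le l_0$.

Take a level $j\in[j_l,j_l+M]$ that is good for $u_{l-1}$, and a grid of level
$j_l$ such that the seminorm of $u_{l-1}$ outside $\bigcup K'$ is $o(1)$. Let
$F=u_{l-1}-E_ju_{l-1}$. Among the cubes of the grid that meet $\Gamma$, fewer than
$N$ satisfy $\lambda(K)>\sigma_N$. Let $u_l$ be the sum of $\chi_KF$ over these
cubes, and let $v_l$ be the sum over the other cubes meeting $\Gamma$. Apply Lemma
\ref{l2} to $\sum\chi_K$ and to $1-\sum\chi_K$. Together with (a) and (b) it gives
$$
\|F-u_l-v_l\|=o(\omega_n),\qquad[u_l]^p+[v_l]^p\le[u_{l-1}]^p+o(1),\qquad\|v_l\|\le\sigma_N[v_l].
$$
The support of $F$ lies within $C2^{-j_l}$ of that of $u_{l-1}$. Therefore all later
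pieces stay inside the cubes that form $u_l$, and the functions $v_l$ have disjoint
supports. Since $p=q$, we get $\|\sum v_l\|\le(1+o(1))\sigma_N$. Also
$\|u_{l_0}\|\le2\eta\omega_n$.

It remains to cover the functions $E_ju_{l-1}$. Each is supported in at most $N$
cubes of side $\Lambda^22^{-j_{l-1}}$, whose positions cost $O(N\log n)=o(n)$ bits.
For $i\le j+C$ the number of cubes $Q$ of type $(i,m)$ for which $C_0Q$ meets them is
$$\lesssim N(1+\Lambda^22^{i+m-j_{l-1}})^d=O(2^{md}n^{1-\ve/2}).$$
So (\ref{coarse}) and (c) apply, and
$e_n\le(1+o(1))\sigma_N+(2\eta+o(1))\omega_n$. Since $\omega_n\lesssim e_n$ and
$\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Asymptotics of entropy numbers in the limiting case for $p<q$}

Throughout this section (III) holds. The first lemma is a variant of an
inequality from nonlinear approximation; see Temlyakov \cite{te} and Cohen, DeVore
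and Hochmuth \cite{cdh}.

\begin{Lem}\label{l3}
Let $(\varkappa_i)$ be positive and nondecreasing. Put
$\varkappa_Q=\varkappa_{i(Q)}$ and $H_Q=(2^{md}\varkappa_i/V_i)^{1/q}\one_{2Q}$. If
$0\le z_Q\le z$, then for each $m$
$$
\Bigl\|\sum_{m(Q)=m}z_QH_Q\Bigr\|\lesssim z^{1-p/q}\Bigl(\sum_{m(Q)=m}\varkappa_Qz_Q^p\Bigr)^{1/q}.
$$
\end{Lem}
\begin{proof}
Since $V_{i+k}\lesssim2^{-\theta k/2}V_i$, the heights of the functions $H_Q$ grow
geometrically in $i$. So for any set of cubes with a fixed $m$ we have
$(\sum H_Q)^q\lesssim\sum H_Q^q$ pointwise, and
$\|\sum H_Q\|^q\lesssim\sum\varkappa_Q$ by (\ref{mes}). Apply this to the sets
$\{Q:2^{-l-1}z<z_Q\le2^{-l}z\}$ and sum over $l\ge0$, using $p<q$.
\end{proof}

By the definition of $a_Q$,
\begin{equation}\label{pt}
|f_Q|\le2^{-m\delta}w_i\varkappa_i^{-1/q}a_QH_Q .
\end{equation}
Taking $\varkappa_i\equiv1$, we see that for any set of cubes with a fixed $m$ and
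$i\ge J$
\begin{equation}\label{deep}
\Bigl\|\sum f_Q\Bigr\|\lesssim2^{-m\delta}w_J\Bigl(\sum a_Q^p\Bigr)^{1/p}.
\end{equation}
Hence $\lambda(K)\lesssim w(t)$ for a small cube $K$ of side $t$ meeting $\Gamma$.

Conversely, let $K$ be centred on $\Gamma$. For $u\le t$ the set
$\Omega\cap\frac12K$ contains $\gtrsim h(t)/h(u)$ disjoint balls of radius
$\asymp u$ on which $D\asymp u$. So $\mu_v(\frac12K)\gtrsim V(t)$, and a smooth
bump function, together with (\ref{mes}), gives $\lambda(K)\gtrsim w(t)$. The
largest number of disjoint cubes of side $t$ meeting $\Gamma$, or centred on it, is
$\asymp1/h(t)$. Therefore
\begin{equation}\label{sig}
\sigma_N\asymp w_{\log N}.
\end{equation}

\begin{Lem}\label{l4}
Let $0<\eta<x\le1$, and put
$$\Theta'=c_{p,q}\max_{0\le\ell(N)\le\eta}\sigma_N\ell(N)^\xi,\qquad
\Theta''=\sup_{\ell(N)>\eta}\sigma_N\min\{1,\ell(N)\}^\xi.$$
Then $\K_n(x)\le(x-\eta)^{-\xi}\max\{\Theta',\Theta''\}$. For all $x>0$ and $N>n$,
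$$
\K_n(x)\ge c_{p,q}\sigma_N\Bigl(\frac{\ell(N)}{x+\ell(N)}\Bigr)^\xi,\qquad
\K_n(x)\ge\sigma_N\ \text{ if }\ell(N)>x .
$$
In particular, $\K_n(x)$ has the order $\omega_n$ for each fixed $x$.
\end{Lem}
\begin{proof}
Put $y=x-\eta$ and $\ell_k=\ell(N_k)$, and note that
$b^q\ell^{-\xi q}=b^p(b^p/\ell)^{\xi q}$. Of the indices with $\ell_k>\eta$, put
into $\mathcal I$ those with $\ell_k\le yb_k^p$. Each of the others contributes at
most $(\Theta'')^qy^{-\xi q}b_k^p$ to the sum.

Let $B$ be the sum of $b_k^p$ over the indices with $\ell_k\le\eta$. Put them into
$\mathcal I$ in decreasing order of $b_k^p/\ell_k$, until their $\sum\ell_k$ exceeds
$yB$ or none is left. Altogether $\sum_{\mathcal I}\ell_k\le y+\eta=x$. Suppose that
some are left, and let $\vartheta$ be the last ratio taken. Those left have
$\sum b_k^p\le B(1-\vartheta y)$ and contribute at most
$$(\Theta'/c_{p,q})^q\vartheta^{\xi q}(1-\vartheta y)B\le(\Theta')^qy^{-\xi q}B,$$
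because $\max_{0\le u\le1}u^{\xi q}(1-u)=c_{p,q}^q$. This proves the upper bound.

For the first lower bound take $k=\lceil x/(\ell(N)(1-p/q))\rceil$ equal pairs
$(k^{-1/p},N)$. At least $kp/q$ of them stay outside $\mathcal I$. For the second
take the single pair $(1,N)$. The last assertion follows from (\ref{sig}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
{\it The upper estimate in {\rm(\ref{kn})}.} Let $\eta>0$ be small compared with
$\ve$. We choose successively a small $z$, a large $Z$, a small $z_1$, and large
integers $m_0$, $G$, $\Lambda$, all independent of $n$. Let $f\in W$.

{\bf Step 1. Significant atoms.} By (\ref{coarse}) we may disregard the atoms with
$i<J_0:=\frac{\log n}{2d}$. Put
$$\varkappa_i=\min\{(i+\log n)/n,\,1\},\qquad z_Q=2^{-m\delta/2}a_Q\varkappa_Q^{-1/p}.$$
For $i\ge J_0$ we have $w_i\varkappa_i^\xi\lesssim\omega_n$. So by (\ref{pt}) and
(\ref{at})
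\begin{equation}\label{zq}
|f_Q|\lesssim2^{-m\delta/2}\omega_nz_QH_Q,\qquad
\sum_{m(Q)=m}\varkappa_Qz_Q^p\lesssim2^{-mp\delta/2}.
\end{equation}
Call $Q$ {\it significant} if $i\ge J_0$ and $z_Q>z$. By Lemma \ref{l3} the other
atoms with $i\ge J_0$ have a sum of norm at most
$Cz^{1-p/q}\omega_n\le\eta\omega_n$. For the significant cubes
$\sum\varkappa_Q\lesssim z^{-p}$, and both their number and $\sum z_Q^p$ are
$O(n/\log n)$.

Suppose that some set of significant cubes has been named. Round each of its atoms
to accuracy $z$ in the norm $z_Q$. This costs
$O(\sum\log(2+z_Q/z))=O(n/\log n)$ bits, and by Lemma \ref{l3} the total error is
again at most $\eta\omega_n$. So it suffices to name, using at most $(1-\ve/2)n$
bits, a set of significant cubes such that the sum of the unnamed significant
atoms has norm at most $\K_n(1-\ve)+C\eta\omega_n$.

{\bf Step 2. Cells.} Take the integer levels $j$ in one residue class modulo
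$\Lambda$, and for each of them the grid with the same number $l$. The cubes $K$ of
these grids will be called {\it cells}. For a cell of level $j$ put
$$
X_K=K\cap(\Omega_j\setminus\Omega_{j+\Lambda}),\qquad
X'_K=K'\cap(\Omega_{j+G}\setminus\Omega_{j+\Lambda-G}).
$$
The sets $X_K$ are disjoint. By averaging, the residue and $l$ can be chosen so
that $[f]^p_{\Omega\setminus\bigcup X'_K}\lesssim G/\Lambda$. This choice costs
$O(1)$ bits. For cells with $j\ge1$ put
\begin{gather*}
F_K=\chi_K(E_{j+\Lambda}f-E_jf),\qquad b_K=[f]_{X_K'},\qquad
\tilde b_K=[f]_{K\cap(\Sigma_j\cup\dots\cup\Sigma_{j+\Lambda})}\ge[f]_{X_K},\\
\ve_K=[f]_{X_K\setminus X'_K}+\|(\nabla^rF_K-\chi_K\one_{X_K}\nabla^rf)/g\|_{L_p(\Omega)},
\qquad\varkappa_K=\varkappa_j .
\end{gather*}
Then $\sum b_K^p\le1$ and $\sum\tilde b_K^p\lesssim1$. The layers $\Sigma_j$ of the
chosen levels miss $\bigcup X'_K$, so Lemma \ref{l2} gives
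$\sum\ve_K^p\lesssim G/\Lambda$. By definition,
\begin{equation}\label{fk}
[F_K]\le b_K+\ve_K,\qquad[F_K-f]_{X_K}\le\ve_K,\qquad[F_K]_{\Omega\setminus X'_K}\le\ve_K .
\end{equation}

We say that $Q$ {\it belongs} to $K$ if $m(Q)\le m_0$ and $R_Q$ meets $X_K'$. On
$R_Q$ the function $D_0$ varies by a bounded factor, and
$D_0\le D\lesssim2^{m_0}D_0$. Since $G$ is large compared with $m_0$, it follows that
$R_Q\subset X_K$, $2Q\subset K$, the cell $K$ meets $\Gamma$, and the level of $Q$
lies in $[j+G/2,\ j+\Lambda-G/2]$. A cell is {\it active} if a significant cube
belongs to it. For large $n$ the active cells satisfy
$\sum\varkappa_K\lesssim z^{-p}$. Once some active cells have been named, listing
their significant cubes costs $O(n/\log n)$ bits.

{\bf Step 3. Exceptional cubes and cells.} A significant cube that belongs to no
cell has $m>m_0$ or $R_Q\subset\Omega\setminus\bigcup X'_K$. For these cubes
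$$\sum(m+1)\varkappa_Q\le Cz^{-p}(2^{-cm_0}+G/\Lambda)\le\eta.$$
In particular $\varkappa_Q<1$, so $i\le n\varkappa_Q$. A cube can be named by a
prefix code of length $C(i+m)$. Hence we can name all these cubes with $C\eta n$
bits.

Call an active cell {\it exceptional} if $j\le1.1J_0$, or
$\tilde b_K>Z\varkappa_K^{1/p}$, or $\ve_K>z_1\varkappa_K^{1/p}$. There are
$O(n^{0.55})$ cells of the first kind. So for the exceptional cells
$$\sum\varkappa_K\le o(1)+C(Z^{-p}+z_1^{-p}G/\Lambda)\le\eta,$$
and we name them too with $C\eta n$ bits. By (\ref{deep}), the significant atoms
belonging to cells with $j>Zn$ have a sum of norm at most
$Cw_{Zn}\le\eta\omega_n$.

The remaining active cells are called {\it regular}. For such a cell let $u_K$ be
the sum of the significant atoms belonging to it.

{\bf Step 4. Regular cells.} We show that for every set $\mathcal S$ of regular cells
\begin{equation}\label{orth}
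\Bigl\|\sum_{K\in\mathcal S}u_K\Bigr\|\le\Bigl(\sum_{K\in\mathcal S}\|F_K\|^q\Bigr)^{1/q}+C\eta\omega_n .
\end{equation}
Given $x$, take the cell of $\mathcal S$ of highest level that has a significant
cube $Q$ with $x\in2Q$. A significant cube $Q'$ of another cell of $\mathcal S$ with
$x\in2Q'$ has level smaller than that of $Q$ by at least $G$, and $z_{Q'}\lesssim Z$.
By (\ref{zq}), the other cells contribute at most
$C_{m_0}Z2^{-cG}\omega_nH_Q(x)$ at $x$. The maximum of $H_Q$ over the significant
cubes has norm $\lesssim z^{-p/q}$. So for large $G$ inequality (\ref{orth}) holds
with $u_K$ in place of $F_K$.

Next, $T_1F_K=0$, and all nonzero atoms of $F_K$, as well as all cubes belonging to
$K$, have $i\ge j-O(1)\ge J_0$. The difference $F_K-u_K$ consists of four parts:
\begin{itemize}
\item the atoms of $F_K$ with $m>m_0$;
\item the atoms of $F_K$ with $m\le m_0$ that do not belong to $K$;
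\item the atoms of $F_K-f$ that belong to $K$;
\item the atoms of $f$ that belong to $K$ and have $z_Q\le z$.
\end{itemize}
By (\ref{deep}), (\ref{at}) and (\ref{fk}), the first three parts have norm
$$\lesssim w_j(2^{-m_0\delta}b_K+\ve_K)\lesssim\omega_n\varkappa_K^{1/q}(2^{-m_0\delta}Z+z_1).$$
By Lemma \ref{l3}, the fourth has norm $\lesssim\omega_nz^{1-p/q}[f]_{X_K}^{p/q}$.
Therefore
$$\Bigl(\sum\|F_K-u_K\|^q\Bigr)^{1/q}\lesssim
\omega_n\bigl((2^{-m_0\delta}Z+z_1)z^{-p/q}+z^{1-p/q}\bigr)\lesssim\eta\omega_n,$$
and (\ref{orth}) follows.

{\bf Step 5. Choice of the named cells.} On each level, number the cells that meet
$\Gamma$ in decreasing order of $\lambda(K)$. Let $N_K$ be the larger of $n$ and the
number of $K$. If $K$ is regular and $N_K>n$, then $\lambda(K)\le\sigma_{N_K}$. Also
$\lambda(K)\lesssim w_j$, so by (\ref{fk})
\begin{equation}\label{loc}
\|F_K\|\le\sigma_{N_K}b_K+Cz_1\omega_n\varkappa_K^{1/q}.
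\end{equation}
Apply the definition of $\K_n(1-\ve)$ to the pairs $(b_K,N_K)$ of the regular cells.
We get a set $\mathcal I$ with $\prod_{\mathcal I}(N_K/n)\le2^{(1-\ve)n}$, and we may
include in it all regular cells with $N_K=n$. By (\ref{orth}) and (\ref{loc}),
$$\Bigl\|\sum_{K\notin\mathcal I}u_K\Bigr\|\le\K_n(1-\ve)+C\eta\omega_n .$$

It remains to count the possible sets $\mathcal I$. The levels $j_K$ of their cells
exceed $J_0$ and satisfy $\sum j_K\le CZz^{-p}n$. Fix $\vartheta>0$ with
$\vartheta CZz^{-p}\le\eta$. Then the number of these sets is at most
$$
2^{(1-\ve+\eta)n}\sum_{\mathcal I}\prod_{K\in\mathcal I}\frac{2^{-\vartheta j_K}n}{N_K}
\le2^{(1-\ve+\eta)n}\exp\Bigl(\sum_K\frac{2^{-\vartheta j_K}n}{N_K}\Bigr).
$$
The sum of $1/N_K$ over the cells of level $j$ is $\lesssim j$. So the exponent is
at most $Cn\sum_{j>J_0}j2^{-\vartheta j}=o(n)$. In total we have used
$(1-\ve+C\eta+o(1))n$ bits. Since $\eta$ is arbitrary and $\K_n(1-\ve)$ has the
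order $\omega_n$, the upper estimate follows.

\smallskip
{\it The lower estimate in {\rm(\ref{kn})}.} Take a family $(b_k,N_k)$ that realizes
$\K_n(1+\ve)$ up to $o(\omega_n)$, and put $c_k=\min\{n^{-1}\log N_k,1\}$. By
(\ref{sig}),
$$(b_k\sigma_{N_k})^q\lesssim\omega_n^qb_k^p(b_k^p/c_k)^{\xi q}.$$
Delete the pairs with $b_k^p\le\eta c_k$, which contribute at most
$C\eta^\xi\omega_n$. Delete also those with $b_k^p\ge2c_k/\ve$, for which
$\sum\ell(N_k)\le\ve/2$. There remain $k_0=O(n/\log n)$ pairs with
$\sum(b_k\sigma_{N_k})^q=O(\omega_n^q)$, and for them
\begin{equation}\label{val}
\Bigl(\sum_{k\notin\mathcal I}(b_k\sigma_{N_k})^q\Bigr)^{1/q}\ge\K_n(1+\ve)-C\eta^\xi\omega_n
\quad\text{if }\sum_{k\in\mathcal I}\ell(N_k)\le1+\frac\ve2 .
\end{equation}

For each $k$ take $N_k$ functions with $[\psi]\le1$ and
$\|\psi\|=(1-\eta)\sigma_{N_k}$, vanishing outside $N_k$ disjoint cubes. Choose one
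of them, $\psi_k$ with cube $K_k$, uniformly and independently for different $k$.
Put $F=\sum b_k\psi_k$ and $Y=\sum\one_{K_k}$. A fixed point lies in $K_k$ with
probability at most $1/n$. So, conditionally on $K_k$, at each point of $K_k$ we have
$\mathbb E(Y^a-1)=O(k_0/n)=o(1)$ for every fixed $a\ge0$. Now
$$|\nabla^rF|^p\le Y^{p-1}\sum b_k^p|\nabla^r\psi_k|^p,\qquad
|F|^q\le Y^{q-1}\sum b_k^q|\psi_k|^q.$$
By Markov's inequality, with probability $1-o(1)$
\begin{equation}\label{ev}
[F]\le1+o(1),\qquad\|F\|=O(\omega_n),\qquad\sum\|b_k\psi_k\one_{\{Y\ge2\}}\|^q=o(\omega_n^q).
\end{equation}

Let us cover the set of these functions $F$ by $2^{n+\sqrt n}$ balls. We may assume
that the centres $y$ have norm $O(\omega_n)$. Let
$\mathcal I(y)=\{k:\|y\one_{K_k}\|^q>\omega_n^q/n\}$. The events $k\in\mathcal I(y)$
are independent and have probability $O(n/N_k)$. Summing over the $2^{k_0}$ sets of
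indices, we see that $\mathcal I(y)$ violates the condition in (\ref{val}) with
probability at most $2^{O(k_0)-(1+\ve/2)n}$. Hence there is an $F$ satisfying
(\ref{ev}) for which this condition holds for all centres $y$. On the set
$\{Y=1\}\cap\bigcup_{k\notin\mathcal I(y)}K_k$ the norm of $y$ is at most
$(k_0/n)^{1/q}\omega_n=o(\omega_n)$. So (\ref{val}) and (\ref{ev}) give
$$\|F-y\|\ge(1-\eta)\K_n(1+\ve)-(C\eta^\xi+o(1))\omega_n.$$
By Remark \ref{rem}, this proves (\ref{kn}).

\smallskip
{\it The asymptotic formulas.} Apply (\ref{kn}) with $\ve=\eta$ and Lemma \ref{l4}.
Up to factors $1+o(1)$,
$$\max\{(1+2\eta)^{-\xi}\Theta',\ \sigma_{2^{(1+2\eta)n}}\}\le e_n\le
(1-2\eta)^{-\xi}\max\{\Theta',\Theta''\}.$$
Moreover, $\Theta'\le\Theta_n\le\max\{\Theta',\Theta''\}$. If $\alpha_0>\xi$, then
$\Theta''=O(w_n)=o(\omega_n)$, and so $e_n\sim\Theta_n$.

Suppose now that $\sigma_N\sim Aw_{\log N}$. For $\alpha_0>\xi$ write $N=n^y$. The
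first line of (\ref{expl}) follows from
$$\max_{y\ge1}y^{-\alpha_0}(y-1)^\xi=\xi^\xi(\alpha_0-\xi)^{\alpha_0-\xi}\alpha_0^{-\alpha_0}.$$
For $\alpha_0\le\xi$ we have $\Theta''\sim Aw_n$, so $e_n\sim\max\{\Theta_n,Aw_n\}$.
Finally, $\Theta_n\sim c_{p,q}Aw_n$ if $\alpha_0<\xi$, where $c_{p,q}<1$, and
$\Theta_n\sim c_{p,q}An^{-\xi}\max_{\log n\le y\le n}\rho(y)$ if $\alpha_0=\xi$.
\end{proof}

\section{Asymptotics for smooth and fractal boundaries}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
Here $\mathbb G=O(d)$, and we take $h(t)=t^{d-1}/|\Gamma|$. In normal coordinates we
see that at a point of $\Gamma$, after a rotation,
\begin{equation}\label{half}
\nu_g\to y_d^{\beta_gp}\one_{\R^d_+}dy,\qquad\nu_v\to\nu_0\qquad(t\to0),
\end{equation}
uniformly in the point. For $\iota=1$ we use here that
$t^{d-1}\int_0^t\varphi_v^q(u)\,du\sim\frac{\ln2}{\alpha_vq-1}V(t)$.

{\it Assertion 1.} By (\ref{half}), $\Pi_t$ tends to the law of the half-space
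configuration with a uniformly distributed normal and a signed distance distributed
by Lebesgue measure. This limit does not depend on $\Omega$, and Theorem \ref{t1}
applies. For a Lipschitz domain and $\iota=0$, the rescaled densities are locally
uniformly integrable by (\ref{vol}). So (\ref{half}) holds at each point of
differentiability of the boundary. Dominated convergence in the charts gives the same
limit of $\Pi_t$.

{\it Assertion 2.} Let $\mathsf h(t)$ be the best constant in
$\|\phi\varphi_v\|_q\le\mathsf h(t)\|\phi^{(r)}/\varphi_g\|_p$ for functions $\phi$
on $(0,\infty)$ that vanish on $[t,\infty)$. The norm $|\nabla^rf|$ dominates the
$r$th normal derivative. Integration along the normals and H\"older's inequality on
$\Gamma$ give
$$\lambda(\{D\le t\})\le(1+o(1))|\Gamma|^{1/s}\mathsf h(t),\qquad t\to0.$$
Since $\beta_gp>-1$, we have
$\|\phi^{(k)}/\varphi_g\|_p\lesssim t^{r-k}\|\phi^{(r)}/\varphi_g\|_p$. So the
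functions $\phi(D)$ give the opposite inequality. For $p=q$ we may multiply
$\phi(D)$ by a bump function of width $t^{1-\ve}$ centred at any point of $\Gamma$.
This changes the ratio of the norms by a factor $1+o(1)$. Hence
$$(1-o(1))\,\mathsf h(N^{-(1+2\ve)/\theta})\le\sigma_N\le(1+o(1))\,\mathsf h(CN^{-1/\theta})$$
for small $\ve$. By Theorem \ref{t2}, it remains to show that
$\mathsf h(t)\sim A|\log t|^{-\alpha_0}\rho(|\log t|)$.

We have $\beta_g=r-\frac1p+\kappa$. Put $X=\ln(1/t)$,
$F(x)=e^{-\kappa x}\phi(e^{-x})$ and $u(x)=(-1)^re^{-(r+\kappa)x}\phi^{(r)}(e^{-x})$.
Taylor's formula gives
$$F=k*u,\qquad k(x)=e^{-\kappa x}(1-e^{-x})^{r-1}\one_{\{x>0\}}/(r-1)!\,.$$
Let $l_g(x)$ and $l_v(x)$ be the logarithmic and slowly varying factors of
$\varphi_g(e^{-x})$ and $\varphi_v(e^{-x})$. Then $\mathsf h(t)$ is the norm of
$u\mapsto l_v\cdot(k*(l_gu))$ from $L_p(X,\infty)$ to $L_q(X,\infty)$.

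Let $\kappa>0$. For $x>x'>X$ and large $X$ we have
$l_v(x)\le e^{\eta(x-x')}l_v(x')$. The inequalities of Young and H\"older give
$$\mathsf h(t)\le(1+o(1))\|k\|_1\|l_gl_v\|_{L_s(X,\infty)},\qquad
\|k\|_1^{-1}=\kappa(\kappa+1)\cdots(\kappa+r-1).$$
Let $\kappa=0$. Then $k\le1/(r-1)!$, and $k$ tends to this value at infinity. After
the substitution $x=Xy$, Potter's bounds give
$$\mathsf h(t)\le(1+o(1))X^{1+1/s}l_g(X)l_v(X)\,\mathsf H/(r-1)!\,.$$
Here we used that $\mathsf H$ is finite and logarithmically convex, hence continuous,
on the open set $\alpha_v>\frac1q$, $\alpha>1+\frac1s$. In both cases the test
functions $u_0(x/X)$ with $u_0\in C_0^\infty(1,\infty)$ give the matching lower bound.

{\it Assertion 3.} Put $\bar\sigma_N=Sw(N^{-1/\theta})$. Place rescaled copies of an
almost extremal $\psi$ at $N$ points of $\Gamma$. By (\ref{half}),
$\sigma_N\ge(1-o(1))\bar\sigma_N$; in particular, $S<\infty$. So the lower estimate in
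(\ref{kn}) holds with $\bar\sigma$ in place of $\sigma$.

We check that the same is true of the upper estimate. Let $K$ be a regular cell of
level $j$. Extend $F_K/(U_j\tilde b_K)$ by (\ref{dif}) and magnify it by $2^j$ about a
point of $K\cap\Gamma$. By (\ref{poi}) and (\ref{pol}), the resulting functions are
supported in a fixed ball, are bounded in $W^r_p(\R^d)$, and are bounded in $C^{r+1}$
within a fixed distance of the magnified boundary. After rotations, any sequence of
them with $j\to\infty$ has a subsequence that converges weakly in $W_p^r$, strongly
in $L_q$, and in $C^r$ near the boundary. By mollification, the limit satisfies the
inequality defining $S$. So (\ref{half}) and the weak lower semicontinuity of the
norm give
$$\|F_K\|\le Sw_j[F_K]+o(w_j)\,\tilde b_K .$$
If $N_K>n$, then $N_K\lesssim2^{\theta j}$, and so
$Sw_j\le(1+o(1))\bar\sigma_{N_K}$. Since $\tilde b_K\le Z\varkappa_K^{1/p}$, inequality
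(\ref{loc}) holds with $\bar\sigma$. The rest of the proof of Theorem \ref{t3} applies
without change and gives (\ref{expl}) with $A=\theta^{\alpha_0}S$.
\end{proof}

In the following examples (I) holds, $\iota=0$, and $|\cdot|$ is the
Hilbert--Schmidt norm. By the uniform integrability mentioned above, the logarithmic
and slowly varying factors in the weights do not affect the limits of $\Pi_t$. So we
may omit them when computing these limits.

\begin{Exa}
Let $\Omega$ be the interior of the Koch snowflake, $\Gamma=\partial\Omega$,
$h(t)=t^{\log4/\log3}$. Then $e_n\sim\Psi(\log_4n)\,\omega_n$, where $\Psi$ is
positive, continuous and $1$-periodic.
\end{Exa}

Indeed, $\Gamma$ consists of 3 Koch arcs, and $3\Gamma$ consists of 12 arcs congruent
to them, with the domain on the same side. Test functions that depend only on the
restrictions of the measures to a bounded ball are dense on compact sets of
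configurations. For such a function, only the $Ct$-neighbourhoods of the endpoints of
the arcs distinguish $\Pi_{t/3}$ from $\Pi_t$, so the integrals differ by at most
$Ct^\theta$. Hence $\Pi_{3^{-k}t}$ converges as $k\to\infty$, uniformly in
$t\in[\frac19,\frac13]$, and the limit is continuous in $t$. Since
$t_n=3^{-\log_4n}$, Theorem \ref{t1} shows that $e_n/\omega_n$ converges whenever
$\log_4n$ converges modulo 1, to a number depending only on that limit. This is the
assertion.

\begin{Exa}
The ratio $e_n/\omega_n$ may have no limit.
\end{Exa}

Let $\Omega$ be a square, and let $\Gamma$ be a similar copy, inside one of its sides,
of the set $\{\sum_{k\ge1}x_k4^{-k}\}$. The digits $x_k$ range over $\{0,2\}$, except
that for $k=l^2$ they range over $\{0\}$ if $l$ is odd and over $\{0,1,2,3\}$ if $l$ is
even. This is an $h$-set both for $h(t)=t^{1/2}$ and for $h^*(t)=2t^{1/2}$. For
$k=l^2+l$ and large $l$, the set looks at scale $4^{-k}$ like the self-similar Cantor
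set with digits $\{0,2\}$. It has $2^k$ pieces of this size for even $l$ and $2^{k-1}$
for odd $l$. So $\Pi_{4^{-k}}$ along even $l$ and $\Pi^*_{4^{-k}}$ along odd $l$ have
the same limit. Since $\omega_n^*\sim4^{\beta-\delta}\omega_n$, Theorem \ref{t1} gives
two limit points of $e_n/\omega_n$ with ratio $4^{\delta-\beta}\ne1$.

\begin{Exa}
Theorem \ref{t1} fails for general John domains.
\end{Exa}

Let $r=1$, $p<d$, let $\Omega$ be a ball and $\Gamma$ its boundary. From each Whitney
cube of side $t$ remove the concentric sphere of radius $t/4$, except for an open cap of
radius $\ve t$. We obtain a John domain with the same measures $\Pi_t$. Multiply the
indicator of the ball bounded by such a sphere by a cut-off function vanishing near the
cap. The resulting function has $\|f\|\gtrsim\ve^{1-d/p}w(t)[f]$. There are $n$
disjointly supported functions of this kind with $t\asymp t_n$. By Theorem \ref{B},
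$\liminf e_n/\omega_n\gtrsim\ve^{1-d/p}$, which exceeds $\mathfrak C(\Pi)$ for small
$\ve$.

\begin{thebibliography}{99}
\bibitem{ab1} T. Allard, H. B\"olcskei, ``Entropy of compact operators with
applications to Landau--Pollak--Slepian theory and Sobolev spaces'', arXiv:2406.05556.
\bibitem{ab2} T. Allard, H. B\"olcskei, ``Metric entropy of ellipsoids in Banach
spaces: techniques and precise asymptotics'', arXiv:2504.18321.
\bibitem{bs} M.Sh. Birman, M.Z. Solomyak, ``Piecewise polynomial approximations of
functions of the classes $W_p^\alpha$'', {\it Mat. Sb.} {\bf73} (1967), 331--355.
\bibitem{cdh} A. Cohen, R.A. DeVore, R. Hochmuth, ``Restricted nonlinear
approximation'', {\it Constr. Approx.} {\bf16} (2000), 85--113.
\bibitem{ck} I. Csisz\'ar, J. K\"orner, {\it Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd ed., Cambridge Univ. Press, 2011.
\bibitem{do} D.L. Donoho, ``Counting bits with Kolmogorov and Shannon'', Technical
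report, Stanford University, 2000.
\bibitem{es} J.F. Escobar, ``Sharp constant in a Sobolev trace inequality'',
{\it Indiana Univ. Math. J.} {\bf37} (1988), 687--698.
\bibitem{jo} P.W. Jones, ``Quasiconformal mappings and extendability of functions in
Sobolev spaces'', {\it Acta Math.} {\bf147} (1981), 71--88.
\bibitem{li} M.A. Lifshits, ``Bounds for entropy numbers of some critical
operators'', arXiv:1002.1377.
\bibitem{lp} H. Luschgy, G. Pag\`es, ``Sharp asymptotics of the Kolmogorov entropy for
Gaussian measures'', {\it J. Funct. Anal.} {\bf212} (2004), 89--120.
\bibitem{mi} T. Mieth, ``Entropy and approximation numbers of weighted Sobolev spaces
via bracketing'', arXiv:1509.00661.
\bibitem{sc} C. Sch\"utt, ``Entropy numbers of diagonal operators between symmetric
Banach spaces'', {\it J. Approx. Theory} {\bf40} (1984), 121--128.
\bibitem{te} V.N. Temlyakov, ``The best $m$-term approximation and greedy
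algorithms'', {\it Adv. Comput. Math.} {\bf8} (1998), 249--265.
\bibitem{tr} H. Triebel, ``Entropy and approximation numbers of limiting embeddings;
an approach via Hardy inequalities and quadratic forms'', {\it J. Approx. Theory}
{\bf164} (2012), 31--46.
\bibitem{v1} A.A. Vasil'eva, ``Entropy numbers of embedding operators of weighted
Sobolev spaces with weights that are functions of distance from some $h$-set'',
arXiv:1503.00144; see also {\it Izv. Math.} {\bf81}:6 (2017), 1095--1142.
\bibitem{v2} A.A. Vasil'eva, ``Estimates for the entropy numbers of embedding
operators of function spaces on sets with tree-like structure: some limiting cases'',
{\it J. Complexity} {\bf36} (2016); arXiv:1506.03260.
\bibitem{v3} A.A. Vasil'eva, ``Entropy numbers of embeddings of function spaces on sets
with tree-like structure: some generalized limiting cases'', {\it Russ. J. Math.
Phys.} {\bf25}:2 (2018), 248--270.
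\bibitem{vs} I.L. Vulis, M.Z. Solomyak, ``Spectral asymptotics of second-order
degenerate elliptic operators'', {\it Math. USSR-Izv.} {\bf8}:6 (1974), 1343--1371.
\end{thebibliography}
\end{document}
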